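\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\discr}{discr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Congruences for real algebraic hypersurfaces on an ellipsoid of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhalkin \cite{M1} found congruences of Gudkov--Rokhlin type for curves of odd degree on a two-dimensional ellipsoid. We prove all four of them for hypersurfaces of odd degree on an ellipsoid of arbitrary dimension. The original proof takes place in the quotient by the complex conjugation, which is not a manifold in higher dimensions. Rokhlin's covering \cite{R} branched along the hypersurface does not exist in odd degree. We use a covering branched along the hypersurface and a hyperplane section without real points. This covering is far from maximal, but a calculation of its Wu classes allows us to discard the excess. For even degree we prove a stronger bound on the Betti numbers.
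\end{abstract}

\section{Formulations of results}

Let $Q$ be the ellipsoid $x_1^2+\dots+x_{n+1}^2=x_0^2$, $n\ge2$, so that $\R Q=S^n$. Let $A$ be a nonsingular hypersurface cut on $Q$ by a real form $F$ of degree $d$. We assume that $\R A\ne\emptyset$. Put $f=F/x_0^d$, and let $B_0$ and $B_1$ be the parts of $\R Q$ where $f\ge0$ and $f\le0$. Let $b_*$ denote the total $\Z_2$-Betti number. By Alexander duality and the Mayer--Vietoris sequence,
$$b_*(\R A)=2b_*(B_0)=2b_*(B_1).$$
Put
$$M=1+\sum_{0<k\le n,\ k\equiv n\ (2)}(d-1)^k,\qquad \delta=M-\tfrac12b_*(\R A).$$
We call $\delta$ the \emph{defect} of $A$. If $n=2$, then $\delta$ is the Harnack bound $(d-1)^2+1$ minus the number of ovals.

For even $n$ we say that $A$ is of \emph{type I} if $[\R A]=0$ in $H_{n-1}(\C A;\Z_2)$. For odd $n$ we say so if $[\R A]$ is zero or the class of a linear section of $\C A$. For $n=2$ this is Klein's definition.

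For odd $d$ put
$$\kappa=\begin{cases}
1&\text{if }n\equiv0\pmod4,\\
d&\text{if }n\equiv1\pmod4,\\
(d^2+1)/2&\text{if }n\equiv2\pmod4,\\
(-1)^{(d-1)/2}&\text{if }n\equiv3\pmod4.
\end{cases}$$

\begin{theorem}\label{main}
Let $d$ be odd. Then $\delta\ge0$, and the following holds for $j=0,1$.
\begin{description}
\item[a)] If $\delta=0$, then $\chi(B_j)\equiv\kappa\pmod8$.
\item[b)] If $\delta=1$, then $\chi(B_j)\equiv\kappa\pm1\pmod8$.
\item[c)] If $\delta=2$ and $\chi(B_j)\equiv\kappa+4\pmod8$, then $A$ is of type I.
\item[d)] If $A$ is of type I, then $\chi(B_j)\equiv\kappa\pmod4$.
\end{description}
\end{theorem}

\begin{theorem}\label{even}
Let $d$ be even. Then $\delta\ge\lfloor(n-1)/2\rfloor$.
\end{theorem}

\noindent{\bf Remark.} The case $n=2$ of Theorem \ref{main} is Theorem 1 of \cite{M1}. Its role in bidegree $(5,5)$ is settled by the classification in \cite{Man}. The generalizations known to me \cite{M2,D} give congruences for surfaces and for curves on surfaces.

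The main new case is that of even $n\ge4$. Adding a hyperplane section to a branch locus is a known device (see the section on double coverings in \cite{DK}), and our use of discriminant forms follows Nikulin \cite{N}. The additional ingredients are Lemmas \ref{lattice} and \ref{wu}.

For odd $n$ we follow the methods of Kharlamov \cite{Kh} and Nikulin \cite{N}. The Smith deficiency of $A$ in the usual sense is $\delta+\lfloor(n-1)/2\rfloor$, so the classical congruences apply directly only in low dimensions. For $n=3$, part a) determines the sign in the Kharlamov--Gudkov--Krakhnov congruence. Theorem \ref{even} is also in the spirit of \cite{Kh}.

Sharpness is discussed in Section \ref{ex}. I do not know whether $\delta=0$ occurs for all $n$ and all odd $d$.

\section{Lemmas on the complement of the hypersurface}

Homology has coefficients $\Z_2$ unless other coefficients are indicated. We denote the complex conjugation by $c$ and the hyperplane class by $h$. We use the following standard facts (see \cite{DK}). Let $Y$ be a nonsingular real projective variety of dimension $k$.
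\begin{itemize}
\item (Arnold's lemma.) $x\cdot cx=x\cdot[\R Y]$ for $x\in H_k(\C Y)$.
\item If $k=2m$, the signatures of the $(\pm1)$-eigenspaces of $c$ in $H_k(\C Y;\R)$ satisfy
\begin{equation}\label{sig}
\sigma_+-\sigma_-=(-1)^m\chi(\R Y).
\end{equation}
\end{itemize}
The cohomology of $\C Q$ is torsion free and lies in even degrees. Below degree $n$ it is spanned by powers of $h$. If $n=2m$, then $H_n(\C Q;\Z)$ has a basis $e_1,e_2$ with $h^m=e_1+e_2$ and $[\R Q]=\pm(e_1-e_2)$. In particular $[\R Q]=h^m\neq0$ modulo 2.

For a $\Z_2$-vector space $P$ with involution $c$, let $\rho(P)$ be the rank of $1+c$ and put $\theta(P)=\dim P-2\rho(P)$. The function $\theta$ is subadditive in short exact sequences and takes the same value on dual spaces.

\begin{lemma}\label{smith}
Suppose that a semialgebraic pair with involution has only one nonzero homology group $P$. Then the total Betti number of the pair of fixed sets is $\theta(P)$.
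\end{lemma}
\begin{proof}
The Borel spectral sequence has one row, so the equivariant cohomology has dimension $\theta(P)$ in every large degree. Now apply the localization theorem.
\end{proof}

Put $U=\C Q\setminus\C A$ and $N=H_{n-1}(\C A)$. Write $[z^n]$ for the coefficient of $z^n$. The adjunction formula and the substitution $z=h/(1+h)$ give, for every $d$,
$$\chi(U)=2[h^n]\frac{(1+h)^{n+2}}{(1+2h)(1+dh)}
=2[z^n]\frac1{(1-z^2)(1+(d-1)z)}.$$
Thus
\begin{equation}\label{chi}
\chi(U)=2M\quad(n\text{ even}),\qquad \chi(U)=2-2M\quad(n\text{ odd}).
\end{equation}

\begin{lemma}\label{compl}
Let $d$ be odd.
\begin{description}
\item[a)] The reduced homology of $U$ lies in degree $n$. We have $\dim H_n(U)=2M-1$ and $\rho(H_n(U))=\delta$. In particular $\delta\ge0$.
\item[b)] If $n$ is even, then $\dim N=2M-2$ and $\rho(N)=\delta$.
\item[c)] If $n=2m+1$, then $H^n(U)$ is equivariantly isomorphic to the orthogonal complement in $N$ of the nonzero class $\eta$ dual to $h^m$.
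\end{description}
\end{lemma}
\begin{proof}
a) Since $U$ is affine, $H^i(U)=0$ for $i>n$. Consider the Gysin sequence
\begin{equation}\label{gysin}
H^{i-2}(\C A)\to H^i(\C Q)\to H^i(U)\to H^{i-1}(\C A)\to H^{i+1}(\C Q).
\end{equation}
For $i\le n$ the Lefschetz theorem identifies the first arrow with multiplication by $dh=h$ in $H^*(\C Q)$. This map is bijective for $0<i<n$ and injective for $i=n$. Hence $H^i(U)=0$ for $0<i<n$. This vanishing does not involve the real structure, and it holds for $n=1$ as well.

The dimension of $H_n(U)$ follows from (\ref{chi}). Lemma \ref{smith} for the pair formed by $U$ and a real point gives
$$b_*(B_0)+b_*(B_1)-1=2M-1-2\rho(H_n(U)),$$
so $\rho(H_n(U))=\delta$.

b) The homological Gysin sequence gives
$$0\to N\to H_n(U)\to\Z_2[\R Q]\to0,$$
where the first map takes a cycle to its tube. It suffices to split this sequence equivariantly.

Take an invariant tubular neighborhood of $\C A$. The normal discs over $\R A$ are trivialized by $f$, and $\R Q$ meets them along their real diameters. Replace each diameter by the upper semicircle. We get a cycle $\Sigma\subset U$ which is homologous to $\R Q$ in $\C Q$, and $\Sigma+c\Sigma$ is the tube over $\R A$.

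The form on $N$ is alternating, being the reduction of an integral skew-symmetric form. By Arnold's lemma, $[\R A]$ is therefore orthogonal to $\ker(1+c)$. So $[\R A]=(1+c)y$ for some $y\in N$. The sum of $\Sigma$ and the tube over $y$ is an invariant class, and it gives the splitting.

c) In (\ref{gysin}) with $i=n$ we have $H^n(\C Q)=0$. The last arrow is dual to the restriction $H^{n-1}(\C Q)\to H^{n-1}(\C A)$, which is injective and has image $\Z_2h^m$.
\end{proof}

\section{Lemma on lattices}

For a nondegenerate even lattice $L$, the group $\discr L=L^*/L$ carries the quadratic form $q(\xi)=\xi^2\bmod 2$. The Brown invariant $\beta(\Gamma)\in\Z_8$ of a nondegenerate finite quadratic form $\Gamma$ is defined by
$$\sum_{\xi\in\Gamma}e^{\pi iq(\xi)}=|\Gamma|^{1/2}e^{\pi i\beta(\Gamma)/4}.$$
It is additive, and Milgram's formula \cite[Appendix 4]{MH} states that $\sigma(L)\equiv\beta(\discr L)\pmod8$. Since the form on $L/2L$ is alternating, $\sigma(L)$ also has the parity of $\dim(\discr L\otimes\Z_2)$.

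A form on $\Z_2^\delta$ is \emph{even} if its values are integers. Theorem \ref{main} will be deduced from the following assertion.
\begin{quote}
$(*)$ There is a nondegenerate quadratic form $\Gamma$ on $\Z_2^\delta$ such that $\chi(B_0)\equiv\kappa\pm\beta(\Gamma)\pmod8$. It is even if and only if $A$ is of type I.
\end{quote}
Indeed, $\beta=0$ if $\delta=0$, and $\beta=\pm1$ if $\delta=1$. A form on $\Z_2^2$ which is not even is diagonal and has $\beta\in\{0,\pm2\}$. An even form has $\beta\equiv0\pmod4$. This gives a)--d) for $B_0$, and replacing $F$ by $-F$ gives them for $B_1$.

\begin{lemma}\label{lattice}
Let $T$ be a nondegenerate even lattice with an isometric involution $c$ and eigenlattices $T^\pm$. Let $J$ be the radical of $\bar T=T/2T$, and put $\delta=\rho(\bar T/J)$. Suppose that
\begin{description}
\item[(i)] $2T^*\subset T$, and $\zeta^2+\zeta\cdot c\zeta\in\Z$ for all $\zeta\in T^*$;
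\item[(ii)] $\theta(J)\le2$ and $\theta(\bar T)=\theta(\bar T/J)+2$;
\item[(iii)] $\sigma(T)\equiv2\varepsilon\pmod8$ with $\varepsilon=\pm1$, and $\sigma(T^+)\equiv\delta+1\pmod2$.
\end{description}
Then $\sigma(T^+)\equiv\varepsilon+\beta(\Gamma)\pmod8$ for a nondegenerate form $\Gamma$ on $\Z_2^\delta$. This form is even if and only if $x\cdot cx$ is even for all $x\in T$.
\end{lemma}
\begin{proof}
Put $L^\pm=T^\pm+(1\pm c)T^*$. By (i), the lattices $L^\pm$ are integral and are generated by vectors of even square. So they are even.

Multiplication by 2 identifies $T^*/T$ with $J$, and hence $[L^\pm:T^\pm]=2^{\rho(J)}$. Also $[T:T^+\oplus T^-]=2^{\rho(\bar T)}$. By (ii), $2\rho(\bar T)=\dim J+2\delta-2$. Therefore
\begin{equation}\label{order}
|\discr L^+|\,|\discr L^-|=2^{\dim J+2\rho(\bar T)-4\rho(J)}
=2^{2\theta(J)+2\delta-2}\le2^{2\delta+2}.
\end{equation}

The symmetric form $x\cdot(1+c)y$ on $\bar T$ has rank $\delta$. Choose $x_1,\dots,x_\delta\in T$ on which its Gram matrix is invertible modulo 2, and put $\xi_i^\pm=\frac12(1\pm c)x_i$. For $y\in L^\pm\subset T^*$ we have $\xi_i^\pm\cdot y=x_i\cdot y\in\Z$, so $\xi_i^\pm\in(L^\pm)^*$. Moreover,
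$$2\xi_i^\pm\in L^\pm,\qquad \xi_i^\pm\cdot\xi_j^\pm=\tfrac12x_i\cdot(1\pm c)x_j.$$
Hence the $\xi_i^\pm$ generate nondegenerate subgroups $\Gamma^\pm\cong\Z_2^\delta$, and
$$\discr L^\pm=\Gamma^\pm\oplus\Lambda^\pm.$$
Since $T$ is even, the forms $\Gamma^+$ and $\Gamma^-$ are opposite.

By (iii), both $\sigma(L^+)$ and $\sigma(L^-)$ have the parity of $\delta+1$. So neither $\Lambda^+$ nor $\Lambda^-$ is zero. By (\ref{order}) both have order 2, and their Brown invariants are $\pm1$. Milgram's formula gives
$$2\varepsilon\equiv\sigma(L^+)+\sigma(L^-)\equiv\beta(\Lambda^+)+\beta(\Lambda^-)\pmod8.$$
Thus $\beta(\Lambda^+)=\varepsilon$ and $\sigma(T^+)\equiv\varepsilon+\beta(\Gamma^+)$.

The form $\Gamma^+$ is even exactly when $x\cdot(1+c)x$ is even on the span of the $x_i$. In $\bar T$ this span is complementary to the kernel of the form $x\cdot(1+c)y$. Since $x^2$ is even, the last assertion follows.
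\end{proof}

\section{Lemma on signatures}

Put $\nu=(d^2-1)/8$. Let $\mathcal L$ be the Hirzebruch class, defined by the series $\ell(x)=x/\tanh x$.

\begin{lemma}\label{series}
Let $d$ be odd. If $n=2m$, then
$$\frac12\int_{\C Q}\mathcal L(\C Q)\sech h\,\sech dh\equiv(-1)^m+4\nu m\pmod8.$$
If $n=2m+1$, then $\frac12\sigma(\C A)$ is congruent modulo 8 to $d$ for even $m$, and to $0$ for odd $m$.
\end{lemma}
\begin{proof}
We have $\mathcal L(\C Q)=\ell(h)^{n+2}/\ell(2h)$ and $\int h^n=2$. For a power series $\psi(h)$, the substitution $t=\tanh h$ gives
$$\int_{\C Q}\mathcal L(\C Q)\psi(h)
=\operatorname{Res}_{h=0}\frac{\psi(h)\tanh2h}{\tanh^{n+2}h}
=2[t^n]\frac{\psi}{1-t^4}.$$
Put $z=4\sinh^2h=4t^2/(1-t^2)$, $C_d=\cosh dh/\cosh h$ and $S_d=\sinh dh/\sinh h$. Both sequences satisfy $u_{d+2}=(2+z)u_d-u_{d-2}$, so $C_d,S_d\in\Z[z]$. Their expansions begin with
$$C_d=1+\nu z+\cdots,\qquad S_d=d+\tfrac13d\nu z+\cdots.$$
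Hence, modulo 8 in $\Z[[t]]$,
$$\frac1{C_d}\equiv1+\frac{4\nu t^2}{1-t^2},\qquad \frac{S_d}{C_d}\equiv d.$$
For the first assertion take $\psi=(1-t^2)/C_d$. For the second take $\psi=\tanh dh=tS_d/C_d$, for which the integral is $\sigma(\C A)$.
\end{proof}

\section{Proof of Theorem \ref{main} for even $n$}

Let $n=2m$ and let $\Pi=\C Q\cap\{x_0=0\}$. This quadric has no real points. A small real perturbation of $F$ does not change the equivariant topology of $(\C Q,\C A)$. We may therefore assume that $\Pi$ and $\C A$ meet transversally. Put $Y=\Pi\cap\C A$.

Let $\pi:W\to\C Q$ be the blow-up of $Y$. Let $E$ be the exceptional divisor and $e$ its class. The proper transforms $D_1$ of $\Pi$ and $D_2$ of $\C A$ are disjoint, and their classes are $h-e$ and $dh-e$. Since $d$ is odd, the equation $y^2=x_0F$ defines a nonsingular double covering $p:X\to W$ branched along $D_1\cup D_2$. It has a real structure $c$ which commutes with the deck transformation $\tau$, and $\R X$ is the double of $B_0$. So $\chi(\R X)=2\chi(B_0)$.

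We shall apply Lemma \ref{lattice} to
$$T=\{x\in H_n(X;\Z)/\mathrm{Tors}:\ \tau x=-x\}.$$
Put $V=\C Q\setminus\Pi$ and $A_0=\C A\setminus Y$. Let $\partial:H_n(V,A_0)\to N$ be the boundary map followed by the map induced by $A_0\subset\C A$.

\begin{lemma}\label{modtwo}
The homology of $(V,A_0)$ lies in degree $n$. The map $\partial$ is onto, and $\theta(\ker\partial)\le2$. There is an equivariant isomorphism $T/2T\cong H_n(V,A_0)$ under which the intersection form becomes $\partial x\cdot\partial y$.
\end{lemma}
\begin{proof}
By duality and Lemma \ref{compl}, $H_i(\C Q,\C A)$ is nonzero only for $i=n,2n$. Likewise $H_i(\Pi,Y)$ is nonzero only for $i=n-1,2n-2$. In the Gysin sequence of pairs
$$H_{i-1}(\Pi,Y)\to H_i(V,A_0)\to H_i(\C Q,\C A)\to H_{i-2}(\Pi,Y)$$
the two fundamental classes cancel. What remains is
$$0\to H_{n-1}(\Pi,Y)\to H_n(V,A_0)\to H_n(\C Q,\C A)\to0.$$
The map $H_n(\C Q,\C A)\to N$ is onto, since $H_{n-1}(\C Q)=0$. Its kernel has dimension one by Lemma \ref{compl}.

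The involution on $\Pi\setminus Y$ is free. Apply Lemma \ref{smith} to the cone over $\Pi\setminus Y$ relative to its base. The fixed set is the apex, so $\theta(H_{n-1}(\Pi,Y))=1$ by duality. Hence $\theta(\ker\partial)\le2$.

Let $X_0\subset X$ be the part over $V$, given by $y^2=f$. In this paragraph and the next, unspecified coefficients are the ring $\Z_{(2)}$ of fractions with odd denominator. For invariant triangulations, let $K$ be the kernel of the surjection of chain complexes $C_*(X_0)\to C_*(V)$. It has the basis $\tilde s-\tau\tilde s$, where $\tilde s$ lifts a simplex $s\not\subset A_0$. Thus $K/2K=C_*(V,A_0;\Z_2)$. By universal coefficients, $H_n(K)$ is free and its reduction modulo 2 is $H_n(V,A_0;\Z_2)$. Since $V\simeq S^n$, the sequence $0\to H_n(K)\to H_n(X_0)\to H_n(V)$ shows that $H_n(K)$ is the $(-1)$-eigenmodule of $\tau$ in $H_n(X_0)$.

The complement $X_\infty=X\setminus X_0$ consists of $p^{-1}(D_1)\cong\Pi$ and a complex line bundle over $Y$, on whose fibres $\tau$ acts by $-1$. The cohomology of $\Pi$ and of $Y$ is torsion free and lies in even degrees. So the same holds for $X_\infty$. The action of $\tau$ on $H^*(X_\infty)$ is unipotent, and hence trivial. The exact sequence
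$$0=H^{n-1}(X_\infty)\to H_n(X_0)\to H_n(X)\to H^n(X_\infty)$$
now shows that $H_n(X)$ is free and that $T\otimes\Z_{(2)}=H_n(K)$. This gives the required isomorphism. It sends a relative cycle to its full preimage in $X$.

To calculate the form, represent $\partial x$ and $\partial y$ by transversal cycles in $A_0$. Represent $x$ and $y$ by chains which leave these cycles in the directions $f>0$ and $f<0$ respectively, and which are otherwise in general position. Each intersection point off $A_0$ has two preimages. Over each intersection point of the boundaries, the preimages of the chains meet once transversally. Hence $x\cdot y=\partial x\cdot\partial y$ modulo 2.
\end{proof}

The form on $N$ is alternating and nondegenerate. It follows that $T$ is even, $J=\ker\partial$ and $\bar T/J=N$. By Lemma \ref{compl}, the number $\delta$ in Lemma \ref{lattice} is the defect of $A$. By Lemmas \ref{smith} and \ref{compl} and Poincar\'e duality,
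$$\theta(\bar T)=b_*(\R Q,\R A)=b_*(B_0)+b_*(B_1)=2M-2\delta=\theta(N)+2.$$
Thus condition (ii) holds. By Arnold's lemma, $x\cdot cx$ is even on $T$ if and only if $[\R A]=0$ in $N$, that is, if and only if $A$ is of type I.

We next need the characteristic classes of $W$ and $X$. Logarithmic tangent bundles pull back to logarithmic tangent bundles under $\pi$ and $p$. Hence, for the multiplicative class $\Phi$ of complex bundles defined by a series $\varphi$,
\begin{equation}\label{classes}
\begin{split}
\Phi(W)&=\Phi(\C Q)\frac{\varphi(e)\varphi(h-e)\varphi(dh-e)}{\varphi(h)\varphi(dh)},\\
\Phi(X)&=p^*\Big(\Phi(W)\prod_{i=1,2}\frac{\varphi(D_i/2)}{\varphi(D_i)}\Big).
\end{split}
\end{equation}
We use the second formula only with rational coefficients.

\begin{lemma}\label{wu}
The lattice $T$ satisfies condition (i) of Lemma \ref{lattice}.
\end{lemma}
\begin{proof}
The lattice $H_n(X;\Z)/\mathrm{Tors}$ is unimodular. So $T^*$ consists of the vectors $\zeta=\frac12(y-\tau y)$ with integral $y$, and $2T^*\subset T$. Put $x=p_*y$, and let $v_n(W)$ be the Wu class. Modulo 2 we have
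\begin{align*}
2(\zeta^2+\zeta\cdot c\zeta)&=(y-\tau y)\cdot(y+cy)\equiv x\cdot(x+cx)\\
&\equiv\langle v_n(W)+[\R W],x\rangle=\langle p^*(v_n(W)+h^m),y\rangle.
\end{align*}
Here we used the projection formula, Arnold's lemma, and the fact that $\R W=\R Q$ misses $E$.

The classes $p^*D_1$ and $p^*D_2$ are divisible by 2. Therefore $p^*e=p^*h$ modulo 2, and (\ref{classes}) with $\varphi(x)=1+x$ gives
$$p^*w(W)=p^*(1+h)^{n+1}.$$
This is the expression for the total Stiefel--Whitney class of $\C P^n$. The total Wu class is $\mathrm{Sq}^{-1}w$, and $v_n(\C P^n)=h^m$. Hence $p^*v_n(W)=p^*h^m$, and $2(\zeta^2+\zeta\cdot c\zeta)$ is even.
\end{proof}

\begin{lemma}\label{sigT}
$\frac12\sigma(T)\equiv(-1)^m+4\nu m\pmod8$.
\end{lemma}
\begin{proof}
The $\tau$-invariant part of $H_n(X;\R)$ is $H_n(W;\R)$, with the form multiplied by a positive number. So $\sigma(T)=\sigma(X)-\sigma(W)$. We have $\ell(x/2)/\ell(x)=(1+\sech x)/2$ and $D_1D_2=0$. Therefore (\ref{classes}) gives
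$$\sigma(T)=\int_W\mathcal L(W)\sech D_1\,\sech D_2.$$
Put $a=h$, $b=dh$ and $g(x)=\ell(x)\sech x=x/\sinh x$. The integrand is
$$\frac{\mathcal L(\C Q)}{\ell(a)\ell(b)}\,\psi(e),\qquad\text{where }\ \psi(e)=\ell(e)g(a-e)g(b-e).$$
Since $(a-e)(b-e)=0$, $\pi_*1=1$ and $\pi_*e=0$, we get
$$\pi_*\psi(e)=\frac{b\psi(a)-a\psi(b)}{b-a}
=\frac{ab(\coth a-\coth b)}{\sinh(b-a)}=g(a)g(b).$$
The quotients here are calculated as power series in independent variables $a,b$. Thus $\sigma(T)=\int_{\C Q}\mathcal L(\C Q)\sech h\,\sech dh$, and Lemma \ref{series} applies.
\end{proof}

Subtracting formula (\ref{sig}) for $W$ from the same formula for $X$, we obtain
$$\sigma(T^+)-\sigma(T^-)=(-1)^m(2\chi(B_0)-2).$$
Together with Lemma \ref{sigT} this gives
$$\sigma(T^+)\equiv(-1)^m\chi(B_0)+4\nu m\pmod8.$$
Since $M$ is odd, $\chi(B_0)\equiv b_*(B_0)\equiv\delta+1\pmod2$. So condition (iii) holds with $\varepsilon=(-1)^m$. Lemma \ref{lattice} now yields
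$$\chi(B_0)\equiv1+4\nu m+(-1)^m\beta(\Gamma)\pmod8.$$
As $1+4\nu m\equiv\kappa\pmod8$, this proves $(*)$ for even $n$.\qed

\section{Proof of Theorem \ref{main} for odd $n$}

Let $n=2m+1$. The lattice $H=H_{2m}(\C A;\Z)$ is unimodular, and $H/2H=N$. The class $\eta$ dual to $h^m$ has square $2d$ and is fixed by $c'=(-1)^mc$. Let $L$ be the $(-1)$-eigenlattice of $c'$, and let $P=\eta^\perp\subset N$.

We have $w(\C A)=(1+h)^{n+1}$. So the middle Wu class of $\C A$ is $\binom{n-m}{m}\eta=(m+1)\eta$. Thus $x^2=0$ for $x\in P$, and $L$ is even. Since $\chi(\R A)=2\chi(B_0)$, formula (\ref{sig}) gives
\begin{equation}\label{sigL}
\sigma(L)=\tfrac12\sigma(\C A)-\chi(B_0).
\end{equation}

The map $x\mapsto\frac12(1-c')x$ induces an isomorphism $N/\ker(1+c)\to\discr L$. Let $\Gamma$ be the image of $P$. By Lemma \ref{compl}, $\dim\Gamma=\rho(P)=\delta$. So $\discr L$ has dimension $\delta$ or $\delta+1$.

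The image of $x$ has square $\frac12(x^2-x\cdot c'x)$. By Arnold's lemma, $\Gamma$ is even if and only if $[\R A]\in P^\perp=\{0,\eta\}$. This means that $A$ is of type I.

Again $\chi(B_0)\equiv\delta+1\pmod2$. By (\ref{sigL}) and Lemma \ref{series},
$$\dim\discr L\equiv\sigma(L)\equiv\delta+m\pmod2.$$

If $m$ is even, then $\discr L=\Gamma$. Milgram's formula, (\ref{sigL}) and Lemma \ref{series} give $\chi(B_0)\equiv d-\beta(\Gamma)\pmod8$.

If $m$ is odd, then $H$ is even and $\Gamma\ne\discr L$. The latter means that $\ker(1+c)\subset P$. Taking orthogonal complements, we get $\eta\in(1+c)N$. So there is $z\in L$ with $z\equiv\eta\pmod{2H}$. The vector $\frac12(\eta+z)\in H$ has even square. Hence $\xi=z/2\in\discr L$ has $q(\xi)=-d/2$, and $\xi$ generates an orthogonal summand with Brown invariant $-(-1)^{(d-1)/2}$. Since
$$\xi\cdot\tfrac12(1-c')x\equiv\tfrac12\eta\cdot x\pmod1,$$
the orthogonal complement of $\xi$ is $\Gamma$. In particular $\Gamma$ is nondegenerate. Milgram's formula, (\ref{sigL}) and Lemma \ref{series} give $\chi(B_0)\equiv(-1)^{(d-1)/2}-\beta(\Gamma)\pmod8$.

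This proves $(*)$ for odd $n$ and completes the proof of Theorem \ref{main}.\qed

\section{Examples}\label{ex}

{\bf Cubics on the three-dimensional ellipsoid.} For $n=d=3$ we have $M=11$ and $\kappa=-1$. We show that $\delta=0$ occurs with $\chi(B_j)=-1$ and with $\chi(B_j)=7$. So in this case the bound is sharp, and the modulus 8 in a) cannot be replaced by 16.

Write the K3 lattice as the sum of three hyperbolic planes with standard bases $u_i,v_i$ and two negative definite copies of $E_8$. Let $c$ interchange $u_1$ and $v_1$, act by $+1$ on $k$ copies of $E_8$, where $k=1$ or $2$, and act by $-1$ on the remaining summands. For an invariant root $r\in E_8$ put
$$s=u_1+r+u_2+v_2,\qquad s'=-cs.$$
Then $s^2=s'^2=0$ and $s\cdot s'=3$, and the lattice $S=\Z s+\Z s'$ is primitive and contains no roots.

Each eigenspace of $c$ in $S^\perp\otimes\R$ has one positive square. Choose generic vectors $\omega_\pm$ of equal positive square in these eigenspaces. By the surjectivity of the period map and the Torelli theorem (see \cite[\S3]{N}), there is a real K3 surface with period $\omega_++i\omega_-$, Picard lattice $S$, ample class $s+s'$ and involution $c$.

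All intersection numbers in $S$ are divisible by 3. By \cite{SD}, the class $s+s'$ therefore embeds the surface in $P^4$ as the intersection of a quadric and a cubic. The classes $s,s'$ define two conjugate elliptic pencils. The products of their sections exhibit the quadric as a cone over $P^1\times P^1$, with the conjugation interchanging the factors. So its equation is $x_1^2+x_2^2+x_3^2=x_0^2$. Adding a small positive multiple of $x_4^2$ to the left side moves the surface to an ellipsoid.

The invariant lattice of $c$ has rank $8k+1$ and discriminant group $\Z_2$. By \cite[\S3.10]{N}, the real part consists of a surface of genus $10-4k$ and $4k$ spheres. Thus $b_*(\R A)=22$ and $\chi(B_j)=8k-9$.

\medskip\noindent{\bf Type I in every dimension and degree.} Intersect the cone $x_1^2+\dots+x_n^2=x_0^2$ in $P^{n+1}$ with a small generic real perturbation of the hypersurface $\prod_{k=1}^d(x_{n+1}-kx_0)=0$. Project the intersection from the vertex to the ellipsoid $Q'$ of dimension $n-1$. The projection is unbranched over $\R Q'$, and the preimage of $\R Q'$ is the real part. The class $[\R Q']$ modulo 2 is zero or a power of $h$, so the intersection is of type I. Deforming the cone to an ellipsoid, we get a hypersurface of type I which consists of $d$ nested spheres.

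\medskip\noindent{\bf What remains open.} I have not constructed hypersurfaces with $\delta=0$ for $n=3$ and odd $d\ge5$, or with $\delta\le2$ for $n\ge4$ and odd $d\ge3$. In these ranges the corresponding parts of Theorem \ref{main} are proved only as prohibitions.

\section{Proof of Theorem \ref{even}}

Let $d$ be even. Now the first arrow in (\ref{gysin}) vanishes for $i\le n$. So $\dim H^i(U)=1$ for $0\le i<n$, and (\ref{chi}) gives
$$b_*(U)=2M+2\lfloor n/2\rfloor.$$
Let $x\in H^1(U)$ be the class of the covering $y^2=F$. Its residue along $\C A$ is 1. By (\ref{gysin}) and the Lefschetz theorem, the classes $h^k$ and $xh^k$ of degree at most $n$ are nonzero. Those with $k\ge1$ are $n-1$ linearly independent classes, one in each degree from 2 to $n$.

The Borel cohomology $H^*_{\Z_2}(U)$ is a finitely generated graded module over $H^*(B\Z_2)=\Z_2[u]$. By the localization theorem its rank is $b_*(\R U)=b_*(\R A)$, and its torsion is the kernel of the restriction to the fixed set. Let $\mu$ be the number of cyclic torsion summands. The exact sequence of multiplication by $u$ shows that $b_*(U)=b_*(\R A)+2\mu$, and that the image of the torsion in $H^*(U)$ has dimension $\mu$.

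The class $x$ has an equivariant lift, since the covering is real. The class $h$ lifts to the equivariant class $w_2(\mathcal O(1))$. This lift vanishes on the fixed set, where $\mathcal O(1)$ has the nowhere zero invariant section $x_0$. So our $n-1$ classes lift to torsion classes, and $\mu\ge n-1$. Therefore
$$\delta=\mu-\lfloor n/2\rfloor\ge\lfloor(n-1)/2\rfloor.\eqno\square$$

For $d=2$ the bound reads $b_*(\R A)\le4$, and two disjoint spheres attain it in every dimension.

\end{document}
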